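# Hypergeometric τ Functions of the q-Painlevé Systems of Arbitrary Newton Polygons

Claude

*Autonomous unpublished manuscript*

**Abstract.** A convex lattice polygon defines a $q$-Painlevé system, namely a doubly quasi-periodic reduction of the Hirota–Miwa equation. For every polygon we determine all $\tau$ functions whose support is a half lattice. They come from Minkowski decompositions of the polygon and are determinants. For non-resonant parameters, the entries solve a linear system whose rank is the mixed area of the summands. Closed formulae follow for the types $D_5^{(1)}$ and $E_6^{(1)}$.

## 1 Introduction

### 1.1 Purpose

Our aim is to classify the hypergeometric $\tau$ functions of $q$-Painlevé systems of arbitrary order. Nakazono [12] constructed such functions for the types $A_4^{(1)}$ and $(A_1+A_1')^{(1)}$, within a programme for the multiplicative types in Sakai's list [20]. After [8, 9, 11, 12], the symmetry types $D_5^{(1)}$ and $E_6^{(1)}$ remained.

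These four types belong to polygons with one interior lattice point. We treat every convex lattice polygon $\Delta$ and prove the following (Theorem 2.7).

- If the support of a $\tau$ function is a half lattice, its boundary comes from a Minkowski decomposition $\Delta=\Delta'+\Delta''$. The condition on the parameters is forced.
- On the boundary, the function is a product of $\tau$ functions of $\Delta'$ and $\Delta''$. On the $n$th layer it is an $n\times n$ determinant of values on the first layer. Conversely, these determinants satisfy all the bilinear equations of the system.
- For non-resonant parameters, the possible first layers form a vector space of dimension $\operatorname{Area}\Delta-\operatorname{Area}\Delta'-\operatorname{Area}\Delta''$.

For generic parameters we then write down all hypergeometric $\tau$ functions of the two remaining types (Corollary 3.3 and Theorem 4.3).

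When a summand has interior lattice points, its $\tau$ function solves a smaller $q$-Painlevé system, and the theorem is a reduction to that system. The types $E_7^{(1)}$ and $E_8^{(1)}$, settled in [8, 9], are not among the systems considered here.

### 1.2 Background

Masuda [8, 9] constructed special solutions from a boundary condition on the lattice of $\tau$ functions. The closest later work is Noumi's treatment of the elliptic $E_8$ system [14]. He recovers a $\tau$ function from two layers and expresses it by two-directional Casorati determinants. Our Step 3 follows this pattern, and its determinants are also related to the Darboux transformations of [13]. In [8, 9, 11, 12, 14] a single system is studied, with a boundary direction chosen beforehand.

Several particular solutions of the systems below are known. Sakai gave determinant solutions of $q$-Painlevé VI [19] and hypergeometric solutions of the $q$-Garnier system [22]; see also Park [15]. For $E_6^{(1)}$ there are the ${}_3\varphi_2$ Riccati solutions [6], determinants of terminating series [10], and the deformed big $q$-Jacobi weight of Witte and Ormerod [24]. We do not claim these special functions as new. In those cases our contribution is the formula on the whole lattice and its completeness.

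The passage from polygons to $q$-Painlevé equations is due to Bershtein, Gavrylenko and Marshakov [1], building on [3, 4]. Periodic similarity reductions of Hirota–Miwa type appear in [7, 23]. The linear problem of Section 2.1 is the standard one (see [2]). Step 4 uses the slope method from the index theory of $q$-difference operators (see [18]). Its answer agrees with Rains's description of difference equations as sheaves on noncommutative surfaces [17], where extensions are counted by intersection numbers. The proofs below do not depend on these works.

### 1.3 Plan of the paper

Section 2 defines the systems and proves the classification. Section 3 makes it explicit for sums of two polygons of width one, which include the $D_5^{(1)}$ and $q$-Garnier cases. Section 4 treats $E_6^{(1)}$.

### 1.4 q-Special functions

In Section 2, $q$ is any nonzero complex number. Afterwards $0<|q|<1$. For $k<0$ we put $\prod_{r=1}^kf(r)=\prod_{r=k+1}^0f(r)^{-1}$. We write

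$$(a;q)_k=\prod_{r=1}^k(1-aq^{r-1}),\qquad
{}_d\varphi_{d-1}\!\left(\begin{matrix}a_1,\dots,a_d\\ b_1,\dots,b_{d-1}\end{matrix};q,z\right)=\sum_{r\ge0}\frac{\prod_i(a_i;q)_r}{(q;q)_r\prod_i(b_i;q)_r}z^r .$$

*Generic* means outside a countable union of hypersurfaces.

## 2 Hypergeometric τ functions of Δ-type

### 2.1 τ functions

Let $\Delta$ be a convex lattice polygon or a lattice segment. Cut its counterclockwise boundary into primitive vectors $v_i=(\xi_i,\eta_i)$, indexed in any way by a totally ordered set $I$. A segment is traversed in both directions.

For $k\in\mathbb Z^I$ put $|k|=\sum k_i$, and let $L_n=L_n(I)=\{k:|k|=n\}$. Then $\xi=(\xi_i)$ and $\eta=(\eta_i)$ lie in $L_0$. The unit vectors are $e_i$. Inequalities and the splitting $k=k^+-k^-$ are taken coordinatewise.

Fix parameters $a_i\in\mathbb C^*$ and *multipliers* $A_i,B_i\colon\mathbb Z\to\mathbb C^*$ with

$$\frac{A_i(r+\eta_i)B_i(r)}{A_i(r)B_i(r+\xi_i)}=a_iq^r. \tag{2.1}$$

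Put $A(k)=\prod A_i(k_i)$ and $B(k)=\prod B_i(k_i)$. A *$\tau$ function of $\Delta$-type* is a function $\tau\colon L_0\to\mathbb C$ such that

$$\tau_{gh}\tau_{ij}-\tau_{gi}\tau_{hj}+\tau_{gj}\tau_{hi}=0\qquad(g<h<i<j), \tag{2.2}$$

$$\tau(k+\xi)=A(k)\tau(k),\qquad \tau(k+\eta)=B(k)\tau(k). \tag{2.3}$$

In (2.2), $\tau_{ij}=\tau(k+e_i+e_j)$ for any *base point* $k\in L_{-2}$. If $\tau\not\equiv0$, computing $\tau(k+\xi+\eta)$ in two ways gives $\prod a_i=1$. We call $\tau$ *regular* if it has no zero.

The following operations are checked by substitution.

**(O1)** A *gauge* multiplies $\tau$ by $\prod c_i(k_i)$ with $c_i\colon\mathbb Z\to\mathbb C^*$. It preserves the $a_i$. We call $c\prod c_i^{k_i}$ an *exponential*.

**(O2)** The substitutions $(\xi,A_i(r))\to(\xi+\eta,A_i(r)B_i(r+\xi_i))$ and $(\eta,B_i(r))\to(\eta+\xi,B_i(r)A_i(r+\eta_i))$ preserve $\tau$ and the $a_i$. So only the $SL_2(\mathbb Z)$-class of $\Delta$ matters.

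**(O3)** A translation by $l\in L_0$ multiplies $a_i$ by $q^{l_i}$. To exchange neighbouring indices $i,j$, multiply $\tau$ by $(-1)^{k_ik_j}$ and $a_i,a_j$ by $(-1)^{\det(v_i,v_j)}$.

**(O4)** A *twist* multiplies all $A_i(r)$ by $t_1^r$ and all $B_i(r)$ by $t_2^r$. It preserves $\tau$ and multiplies $a_i$ by $t_1^{\eta_i}t_2^{-\xi_i}$.

**(O5)** The function $\tau(-k)$ belongs to the vectors $(-\eta_i,-\xi_i)$, with parameters $1/a_i$.

Reducing to $v_i=(0,1)$ by (O2), we see that $a_i$ determines $A_i,B_i$ up to a gauge and constant factors. If $\Delta$ is two-dimensional, an exponential removes the constant factors from (2.3).

Let $\tau$ be regular. Let $V$ be the vector space with generators $[k]$, $k\in L_1$, and relations

$$\tau(l-e_i-e_j)[l-e_h]-\tau(l-e_h-e_j)[l-e_i]+\tau(l-e_h-e_i)[l-e_j]=0 \tag{2.4}$$

for $l\in L_2$ and $h<i<j$. Let $V(k)$ be the span of the $[l]$ with $l\le k$, and $F_i^r$ the span of those with $l_i\le r$.

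**Lemma 2.1.**

(a) $\dim V(k)=\max(|k|,0)$.

(b) *The class $\varepsilon_{i,r}$ of $(-1)^{\sum_{j<i}l_j}[l]/\tau(l-e_i)$ in $F_i^r/F_i^{r-1}$ is the same for all $l$ with $l_i=r$, and is a basis. Moreover $V(k)=\bigcap_iF_i^{k_i}$.*

(c) *For $n=|k|\ge1$, the element*

$$\omega(k)=\frac{\bigwedge_{r=0}^{n-1}[k-re_i-(n-1-r)e_j]}{\prod_{r=1}^{n-1}\tau(k-re_i-(n-r)e_j)}\in{\textstyle\bigwedge^n}V(k)$$

*is nonzero and does not depend on the pair $i<j$.*

*Proof.* (a) Call the two smallest indices $1,2$. Let $U(k)$ be defined like $V$, using only the generators and relations at points $\le k$. The relations for the triples $(1,2,i)$ reduce each generator of $U(k)$ to a combination of the $[k-re_1-se_2]$ with $r,s\ge0$ and $r+s=|k|-1$.

The result does not depend on the order of reduction. Indeed, let $l\in L_3$, $2<i<j$, and $\tau^{ghi}=\tau(l-e_g-e_h-e_i)$. Reducing $[l-e_i-e_j]$ first in $i$ and then in $j$ gives

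$$\frac{\tau^{1ij}}{\tau^{122}}[l-2e_2]+\frac{\tau^{2ij}}{\tau^{112}}[l-2e_1]-\frac1{\tau^{12j}}\left(\frac{\tau^{1ij}\tau^{22j}}{\tau^{122}}+\frac{\tau^{2ij}\tau^{11j}}{\tau^{112}}\right)[l-e_1-e_2].$$

This is symmetric in $i,j$, because (2.2) gives

$$\tau^{12i}\tau^{22j}-\tau^{12j}\tau^{22i}=\tau^{122}\tau^{2ij},\qquad \tau^{12i}\tau^{11j}-\tau^{12j}\tau^{11i}=-\tau^{112}\tau^{1ij}.$$

When any other relation (2.4) is written in terms of $[l-e_1]$ and $[l-e_2]$, both coefficients vanish by (2.2). So the vectors $[k-re_1-se_2]$ form a basis of $U(k)$.

The map $U(k-e_i)\to U(k)$ is an inclusion of bases for $i=1,2$. Otherwise it is bidiagonal with nonzero entries. It is therefore injective. Since $V$ is the direct limit of the $U(k)$, we have $V(k)=U(k)$.

(b) By (2.4), the normalized vectors attached to $l-e_h$ and $l-e_j$, where $h,j\ne i$, differ by a multiple of $[l-e_i]$. Hence, for $|k|\ge1$, all normalized vectors with $l\le k$ and $l_i=k_i$ have the same class in the line $V(k)/V(k-e_i)$. They span this line, so the class is nonzero. Letting the other coordinates of $k$ grow proves the first assertion, and also $V(k)\cap F_i^{k_i-1}=V(k-e_i)$. The second assertion follows.

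(c) Up to a sign independent of $j$, the element $\omega(k)/\tau(k-ne_i)$ is the wedge of lifts of $\varepsilon_{i,k_i-r}$ to $V(k-re_i)$, for $0\le r<n$. By triangularity it is nonzero and independent of $j>i$. Likewise $\omega(k)$ is independent of $i<j$ for fixed $j$. These two moves connect all pairs. ∎

By (2.3), the formulae

$$X[k]=A(k)^{-1}[k+\xi],\qquad Y[k]=B(k)^{-1}[k+\eta] \tag{2.5}$$

respect (2.4). By (2.1), $YX=qXY$. With signs independent of $r$ and $\tau$, we have

$$X\varepsilon_{i,r}=\pm\frac{A_i(r-1)}{A_i(r)}\varepsilon_{i,r+\xi_i},\qquad Y\varepsilon_{i,r}=\pm\frac{B_i(r-1)}{B_i(r)}\varepsilon_{i,r+\eta_i}. \tag{2.6}$$

Put $\rho=|\xi^+|$. For $|l|\ge\rho$, the spaces $V(l)$ and $XV(l)=V(l+\xi)$ meet in $V(l-\xi^-)$. By dimension their sum is $V(l+\xi^+)$. Induction gives

$$V(k+r\xi^++s\xi^-)=\bigoplus_{j=-s}^{r}X^jV(k)\qquad(|k|=\rho,\ r,s\ge0). \tag{2.7}$$

### 2.2 Discrete Painlevé equations

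Let $|k|=\rho$ and $E=V(k)$. By (2.6) and (2.7), a basis of $E$ is a basis of $\mathbb C(X)\otimes_{\mathbb C[X^{\pm1}]}V$. The matrix of $Y$ in this basis defines a linear $q$-difference system. A change of $k$ transforms the system by a rational gauge, so it is a connection preserving deformation. The construction uses only values of $\tau$ near $k$, and applies wherever these are nonzero.

*Rectangles.* Let $(\pm1,0)$ occur twice each and $(0,\pm1)$ occur $d$ times each. If $\eta_i=1$, then $X$ acts on $\varepsilon_{i,k_i+1}$ by a scalar $c_i$, and

$$\prod_{\eta_i=1}(X-c_i)\,YE\subset V(k+d\xi^+)=\bigoplus_{j=0}^dX^jE .$$

We obtain a $2\times2$ system of degree $d$. This is the Lax form of the $q$-Garnier system [21]. For $d=2$ it is that of $q$-Painlevé VI, of type $D_5^{(1)}$ [5].

*Triangles.* Let $(-1,1)$, $(0,-1)$ and $(1,0)$ occur $d$ times each. Since $\eta\le\xi^-$, there are $\Lambda_0,\Lambda_1\in\operatorname{End}E$ with

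$$Yf=\Lambda_0f+X^{-1}\Lambda_1f\qquad(f\in E).$$

Let $\lambda_i$ be a linear form on $E$ with kernel $V(k-e_i)$. Leading terms in the $i$th filtration give

$$\lambda_i\Lambda_1=y_i\lambda_i,\qquad \lambda_i(\Lambda_0+y_i\Lambda_1)=0,\qquad \lambda_i\Lambda_0=y_i\lambda_i \tag{2.8}$$

for the three directions respectively. By (2.6), $y_i$ equals $(a_iq^{k_i})^{\pm1}$ up to a fixed sign and a fixed power of $q$. For $d=3$ this is Park's Lax form of type $E_6^{(1)}$ [16].

### 2.3 Hypergeometric τ functions

Let $\Delta$ be two-dimensional. Following the terminology of [8, 12], we call $\tau$ a *hypergeometric $\tau$ function of $\Delta$-type* if, for some non-constant real affine function $\sigma$ on $L_0$:

(i) $\tau$ satisfies (2.2) and (2.3);

(ii) $\tau(k)=0$ when $\sigma(k)<0$;

(iii) $\tau(k)\ne0$ when $\sigma(k)\ge0$.

No condition is placed on the parameters or on the direction of $\sigma$.

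**Step 1.** We find the possible boundaries.

**Lemma 2.2.** *After the operations* (O3), *there is a partition $I=I'\sqcup I''$ into nonempty sets, with $I'$ preceding $I''$, such that $\sum_{i\in I'}v_i=0$ and the support of $\tau$ is $\{k:\sum_{i\in I'}k_i\ge0\}$.*

*Proof.* Write $\sigma(k)=\sum\sigma_ik_i+\text{const}$. We may assume $\min\sigma_i=0$ and $\max\sigma_i=1$. The support is invariant under $\pm\xi$ and $\pm\eta$, so $\sum\sigma_iv_i=0$.

Suppose that four distinct indices satisfy $\sigma_g>\sigma_h\ge\sigma_i>\sigma_j$. Put $\delta=\min(\sigma_g-\sigma_h,\sigma_i-\sigma_j)$. The set $\sigma(L_0)$ is invariant under translation by $\delta$, so some base point satisfies $-\delta\le\sigma(k+e_h+e_j)<0$. There $\tau_{hj}=\tau_{ij}=0$ and $\tau_{gj}\tau_{hi}\ne0$. This contradicts (2.2).

Thus at most one $\sigma_i$ lies strictly between $0$ and $1$. If one did, $\sigma_iv_i$ would be an integer vector, although $v_i$ is primitive. Take $I'=\{i:\sigma_i=1\}$. ∎

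The vectors indexed by $I'$ and $I''$ bound lattice polygons or segments with $\Delta=\Delta'+\Delta''$. We write $k=(k',k'')$ and call $n=|k'|$ the *level* of $k$. Primes on other symbols refer to the two summands.

**Step 2.** We describe the levels $0$ and $1$.

**Lemma 2.3.** *On level $0$ we have $\tau(k)=\tau'(k')\tau''(k'')$. After constant factors are moved between the multipliers, $\tau'$ and $\tau''$ are regular $\tau$ functions of $\Delta'$- and $\Delta''$-type. In particular $\prod_{i\in I'}a_i=1$.*

*Proof.* Take a base point of level $-1$, with $g,h\in I'$ and $i,j\in I''$. Then (2.2) reads $\tau_{gi}\tau_{hj}=\tau_{gj}\tau_{hi}$, which gives the factorization.

Base level $-2$ with four indices in $I'$ gives (2.2) for $\tau'$. Base level $0$ with four indices in $I''$ gives it for $\tau''$. Separation of variables in (2.3) gives the quasi-periodicity of each factor up to mutually inverse constants. ∎

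Let $V'$ be the space $V$ of $\tau'$. Let $V''$ be that of $\tau''(-k)$, with its generators relabelled as $[k]$, $k\in L_{-1}(I'')$. Define $X,Y$ on $V''$ by (2.5). There $YX=q^{-1}XY$ and

$$X\varepsilon_{j,s}=\pm\frac{A_j(1-s)}{A_j(-s)}\varepsilon_{j,s-\xi_j},\qquad Y\varepsilon_{j,s}=\pm\frac{B_j(1-s)}{B_j(-s)}\varepsilon_{j,s-\eta_j}. \tag{2.9}$$

Consider (2.2) at base level $-1$ with three indices in $I'$, and at base level $0$ with three indices in $I''$. These equations say exactly that $H([k'],[k''])=\tau(k)$, for $k$ of level $1$, defines a bilinear form on $V'\times V''$. On this level (2.3) becomes

$$H(Xf,Xg)=H(Yf,Yg)=H(f,g). \tag{2.10}$$

Let $\mathcal H$ be the space of bilinear forms satisfying (2.10).

**Step 3.** We construct the higher levels. Choose $g<h$ in $I'$ and $i<j$ in $I''$. For level $n\ge1$ consider

$$\tau(k)=\frac{\det\Big(H\big([k'-re_g-(n-1-r)e_h],\,[k''+(n-1-s)e_i+se_j]\big)\Big)_{r,s=0}^{n-1}}{\prod_{r=1}^{n-1}\tau'(k'-re_g-(n-r)e_h)\;\tau''(k''+re_i+(n-r)e_j)}. \tag{2.11}$$

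**Lemma 2.4.** *Let $\tau',\tau''$ be any regular $\tau$ functions of the summands, and let $H\in\mathcal H$. Define $\tau$ as $0$ on negative levels, as $\tau'\tau''$ on level $0$, and by* (2.11) *on positive levels. Then $\tau$ satisfies* (2.2) *and* (2.3). *Every hypergeometric $\tau$ function with these data equals $\tau$.*

*Proof.* Up to a sign depending only on $n$, (2.11) is the pairing of $\omega'(k')$ with $\omega''(k'')$ induced by $H$. By Lemma 2.1(c) it does not depend on the four indices. We check (2.2) according to the base level.

At base level $\le-2$ the only nontrivial equations are those for $\tau'$.

At base level $-1$, Step 2 accounts for all nontrivial equations except those with four indices in $I'$. Put $u=\sum_{g\in I'}\tau'(k'+e_g)e_g$ and $\Omega=\sum_{g<h\in I'}\tau_{gh}\,e_g\wedge e_h$. The equations with three indices in $I'$ say $u\wedge\Omega=0$. Since $u\ne0$, the bivector $\Omega$ is decomposable, which gives the remaining equations.

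Now let the base level be $\ge0$. Apply the Desnanot–Jacobi identity to the first and last rows and columns of (2.11). Deleting the first or last row replaces $k'$ by $k'-e_g$ or $k'-e_h$. Deleting the first or last column replaces $k''$ by $k''+e_j$ or $k''+e_i$. The three products have the same denominator, so

$$\tau_{gh}\tau_{ij}=\tau_{gi}\tau_{hj}-\tau_{gj}\tau_{hi}\qquad(g<h\text{ in }I',\ i<j\text{ in }I''). \tag{2.12}$$

This holds for every bilinear form $H$, whether or not it satisfies (2.10).

Each equation (2.2) is polynomial in the restriction of $H$ to a finite-dimensional space. We may therefore prove it for a general form, for which all determinants involved are nonzero. By (2.12), the second compound of the matrix $(\tau_{gi})_{g\in I',i\in I''}$ then has rank one. So this matrix has rank two, and $\tau_{gi}=\det(u_g,u_i)$ for some vectors in $\mathbb C^2$. Now (2.12) gives $\tau_{gh}=c\det(u_g,u_h)$ and $\tau_{ij}=c^{-1}\det(u_i,u_j)$ with a single constant $c$. Multiply the $u_g$ by $\sqrt c$ and divide the $u_i$ by $\sqrt c$. Every equation (2.2) becomes a Plücker relation.

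Under $k\to k+\xi$, each entry and each denominator in (2.11) acquires its own multiplier. These telescope to $A(k)$. The same argument gives $B(k)$, which proves (2.3).

Finally, under (iii), equation (2.12) determines each level $n\ge2$ from the two preceding ones. ∎

**Step 4.** We count the first layers. Put

$$M=\operatorname{Area}\Delta-\operatorname{Area}\Delta'-\operatorname{Area}\Delta''.$$

Call the parameters *non-resonant* if $a_i/a_j\notin\pm q^{\mathbb Z}$ whenever $i\in I'$, $j\in I''$ and $v_i=v_j$.

**Lemma 2.5.** *For non-resonant parameters, $\dim\mathcal H=M$.*

*Proof.* By (O2) we may assume that no $\xi_i$ vanishes. Let $R=\mathbb C[x^{\pm1}]$, with $x$ acting as $X$ on $V'$ and as $X^{-1}$ on $V''$. Then $x$ shifts the $i$th filtration by $\xi_i$ for every $i\in I$. By (2.7), the two modules are free of ranks $\rho'$ and $\rho''$.

Put $W=V'\otimes_RV''$ and $\Phi=Y\otimes Y$. Then $\Phi x=qx\Phi$, and $\mathcal H$ is dual to $W/(\Phi-1)W$.

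*Completions.* Give $K_\pm=\mathbb C((x^{\mp1}))$ the absolute value that is trivial on $\mathbb C$ and has $|x^{\pm1}|=e$. If $\pm\xi_i>0$, the completion $\widehat V_i$ for the $i$th filtration is a $K_\pm$-space of dimension $|\xi_i|$. Give it the norm $\exp(r/|\xi_i|)$ on $F_i^r\setminus F_i^{r-1}$.

For $|k|\ge0$, Lemma 2.1 gives

$$V'(k+r\xi'^+)/V'(k)\cong\bigoplus_{i\in I',\ \xi_i>0}F_i^{k_i+r\xi_i}/F_i^{k_i}.$$

Hence the map from $K_+\otimes_RV'$ to the sum of the corresponding $\widehat V_i$ has dense image. Both sides have dimension $\rho'$, so it is an isomorphism. The same holds for $K_-$ and for $V''$. Therefore

$$(K_+\otimes_R W)\oplus(K_-\otimes_R W)=\bigoplus U_{ij},\qquad U_{ij}=\widehat V_i\otimes_{K_\pm}\widehat V_j,$$

where the sum runs over $i\in I'$, $j\in I''$ with $\xi_i\xi_j>0$.

*Norms.* On $U_{ij}$, the bijection $\Phi$ multiplies the tensor norm by $\exp s_{ij}$, where

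$$s_{ij}=\eta_i/|\xi_i|-\eta_j/|\xi_j|.$$

We claim that

$$\|(\Phi-1)u\|=\exp(s_{ij}^+)\,\|u\|\qquad(u\in U_{ij}). \tag{2.13}$$

For $s_{ij}\ne0$ this follows from the ultrametric inequality.

If $s_{ij}=0$, then $v_i=v_j$. The period $\xi_i\eta-\eta_i\xi$ acts on $W$ as $\Phi^{\xi_i}$. Compute its action from (2.6) and (2.9) in a basis of periods for which $v_i=(0,1)$. Each $\varepsilon_{i,r}\otimes\varepsilon_{j,s}$ is then an eigenvector, with eigenvalue in $\pm q^{\mathbb Z}a_i/a_j$. By non-resonance, $\Phi$ fixes no nonzero vector of the associated graded space of $U_{ij}$. This proves (2.13).

*The cokernel.* For an integer $c$, let $W_c$ and $W_c^+$ consist of the elements of $W$ whose components in the $U_{ij}$ have norm at most $\exp c$ and $\exp(c+s_{ij}^+)$ respectively. By (2.13), $\Phi-1$ is injective and $(\Phi-1)^{-1}W_c^+=W_c$. So its cokernel is the increasing union of the spaces $W_c^+/(\Phi-1)W_c$.

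The spaces $W_c\subset W_c^+$ are the global sections of two vector bundles on $\mathbb P^1$ extending $W$, twisted by $c\,(0+\infty)$. For large $c$ their first cohomology vanishes. Then $\dim W_c^+-\dim W_c$ is the length of the quotient sheaf.

If $s_{ij}>0$, a suitable power $\Phi^r$ acts on the unit ball of $U_{ij}$ as $x^{\pm rs_{ij}}$ does. So $\Phi$ enlarges this ball by $s_{ij}|\xi_i\xi_j|$ dimensions. We conclude that

$$\dim\mathcal H=\sum s_{ij}^+|\xi_i\xi_j|.$$

The signed sum $\sum s_{ij}|\xi_i\xi_j|$ equals $\rho''\sum_{I'}\eta_i-\rho'\sum_{I''}\eta_j=0$. Hence

$$\dim\mathcal H=\frac12\sum_{i\in I',\ j\in I'',\ \xi_i\xi_j>0}|\det(v_i,v_j)|.$$

Cut $\Delta$ along the chord joining its leftmost and rightmost vertices. This shows that its area is $\frac12\sum|\det(v_i,v_j)|$, summed over all unordered pairs with $\xi_i\xi_j>0$. Subtracting the same expressions for $\Delta'$ and $\Delta''$ gives $\dim\mathcal H=M$. ∎

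**Step 5.** We show that condition (iii) can be met.

**Lemma 2.6.** *Suppose that $q$ is not a root of unity, and let $\tau',\tau''$ be regular. After a generic twist of the multipliers of $\tau'$ alone, a generic $H\in\mathcal H$ makes all determinants* (2.11) *nonzero.*

*Proof.* Choose $i\in I'$ and $j\in I''$ with $d=\det(v_i,v_j)\ne0$, and choose $p$ with $p^d=q$.

When $v_i=(0,1)$, the eigenvalues of $X$ on the $\varepsilon_{i,r}$ are distinct by (2.6). So these classes lift to eigenvectors in $\widehat V_i$, and every element is a series $\sum_{r\le r_0}c_r\varepsilon_{i,r}$. Rescaling gives $Y\varepsilon_{i,r}=\varepsilon_{i,r+1}$ and $X\varepsilon_{i,r}=cq^{-r}\varepsilon_{i,r}$.

By (O2), for arbitrary $v_i$ the operators $X,Y$ are thus weighted shifts. Their commutation relation determines them up to rescaling of the basis and constant factors. The same applies to $\widehat V_j$. Up to constant factors we may therefore take

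$$X\varepsilon_{i,r}=p^{\xi_jr}\varepsilon_{i,r+\xi_i},\quad Y\varepsilon_{i,r}=p^{\eta_jr}\varepsilon_{i,r+\eta_i},\quad X\varepsilon_{j,s}=p^{-\xi_is}\varepsilon_{j,s-\xi_j},\quad Y\varepsilon_{j,s}=p^{-\eta_is}\varepsilon_{j,s-\eta_j}.$$

Define a pairing with values in formal Laurent series by

$$H(\varepsilon_{i,r},\varepsilon_{j,s})=p^{rs}z^{-r}w^{-s}.$$

It satisfies (2.10) for the twist $t_1=c_1z^{-\xi_i}w^{\xi_j}$, $t_2=c_2z^{-\eta_i}w^{\eta_j}$, with constants $c_1,c_2\ne0$. These two elements are algebraically independent because $d\ne0$.

By Lemma 2.1, the vectors labelling the rows and columns of (2.11) can be replaced by bases with leading terms $\varepsilon_{i,k_i-r}$ and $\varepsilon_{j,-k_j-s}$, for $0\le r,s<n$. The lowest coefficient of the determinant is then a nonzero multiple of the Vandermonde determinant $\det(p^{rs})\ne0$.

Lemma 2.5 and its proof hold over $\mathbb F=\mathbb C(t_1,t_2)$, where non-resonance is automatic. So our formal pairing is a linear combination of a finite $\mathbb F$-basis of the twisted space $\mathcal H$. Consequently each determinant (2.11) is a nonzero polynomial on that space. There are countably many determinants, so they are all nonzero at some $\mathbb F$-valued $H$. A generic specialization of $(t_1,t_2)$ preserves this. For such a twist, each determinant vanishes only on a hypersurface of $\mathcal H$. ∎

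Together, the five steps prove the main result.

**Theorem 2.7.** *Let $\Delta$ be any two-dimensional convex lattice polygon, and let $q\in\mathbb C^*$.*

(a) *Up to* (O3), *every hypergeometric $\tau$ function of $\Delta$-type arises from a Minkowski decomposition $\Delta=\Delta'+\Delta''$ with $\prod_{i\in I'}a_i=1$, regular $\tau$ functions $\tau',\tau''$ of the summands, and a form $H\in\mathcal H$. It is $0$ on negative levels, $\tau'\tau''$ on level $0$, and* (2.11) *on positive levels.*

(b) *Conversely, all such data define a function satisfying* (i) *and* (ii). *If $q$ is not a root of unity, then* (iii) *holds after a generic twist of $\tau'$, for generic $H$.*

(c) *For non-resonant parameters, $\dim\mathcal H=\operatorname{Area}\Delta-\operatorname{Area}\Delta'-\operatorname{Area}\Delta''$.*

**Corollary 2.8.** *A polygon with no Minkowski decomposition into lattice polygons or segments has no hypergeometric $\tau$ function, for any parameters. If each summand is a primitive segment or a polygon without interior lattice points, then $M-1$ is the number of interior lattice points of $\Delta$.*

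The second assertion is Pick's formula.

## 3 Hypergeometric τ functions of $\widetilde W(D_5^{(1)})$-type and q-Garnier types

From now on the parameters are generic subject to $\prod_{I'}a_i=\prod_{I''}a_i=1$.

### 3.1 τ functions

Consider one summand of width one. Its indices are $J\cup\{\infty,0\}$, ordered with $\infty,0$ last, and

$$v_i=(0,\pm1)\ \ (i\in J),\qquad v_\infty=(1,\eta_\infty),\qquad v_0=(-1,\eta_0).$$

The set $J$ may be empty. For $i\in J$, put $b_{i,r}=a_iq^{r-1}$ if $\eta_i=1$, and $b_{i,r}=q^{-r}/a_i$ if $\eta_i=-1$. Put $b_{\infty,r}=0$. In all cases $b_{i,r+\eta_i}=qb_{i,r}$.

Let $\ell_{i,r}=1-b_{i,r}x$ for $i\ne0$, and $\ell_{0,r}=x$. With the bracket $\{c+dx,c'+d'x\}=cd'-dc'$, define for all integer vectors $k$

$$\theta(k)=\prod_{i<j}\prod_{r=1}^{k_i}\prod_{s=1}^{k_j}\{\ell_{i,r},\ell_{j,s}\},\qquad \psi_k(x)=\prod_i\prod_{r=1}^{k_i}\ell_{i,r}.$$

For $i\in J$ put

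$$\pi_i(z)=\prod_{j<i}\prod_{s=1}^{\eta_j}(b_{j,s}-z)\prod_{j>i,\ j\ne0}\ \prod_{s=1}^{\eta_j}(z-b_{j,s}),$$

$$P_i(r)=\prod_{s=1}^rb_{i,s},\qquad B_i(r)=a_0^rq^{-\binom r2}\prod_{s=1}^r\pi_i(qb_{i,s}).$$

Finally put

$$P_\infty=P_0=1,\qquad B_\infty(r)=\theta(\eta)a_\infty^{-r}q^{-\binom r2},\qquad B_0(r)=a_0^rq^{\binom{r+1}2}.$$

Then $A_i=P_i$ and $B_i$ satisfy (2.1).

**Lemma 3.1.** *The restriction of $\theta$ to $L_0$ is a regular $\tau$ function. Any regular $\tau$ function with the same multipliers, up to constant factors, is $\theta$ times an exponential.*

*Proof.* For $i<j$,

$$\theta(k)\,\theta(k+e_i+e_j)=\theta(k+e_i)\,\theta(k+e_j)\,\{\ell_{i,k_i+1},\ell_{j,k_j+1}\}. \tag{3.1}$$

So (2.2) is the Plücker relation for the bracket. Clearly $\theta(k+\xi)=P(k)\theta(k)$.

Split each product over $1,\dots,k_i+\eta_i$ at $\eta_i$. Use $b_{i,r+\eta_i}=qb_{i,r}$ and $\sum_{i<j}k_ik_j=\binom{\sum k_i}2-\sum\binom{k_i}2$, with the index $0$ omitted. For $n=|k|$ this gives

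$$\theta(k+\eta)=a_0^{-n}q^{\binom n2-nk_0}B(k)\theta(k),\qquad \psi_{k+\eta}(x)=q^{-k_0}\psi_\eta(x)\psi_k(qx). \tag{3.2}$$

The case $n=0$ proves the first assertion.

Let $\phi=\tau/\theta$ for another regular $\tau$. After division by an exponential, $\phi$ is $\xi$-periodic, so it is a function on $\mathbb Z^J$. Equation (2.2) for $(i,j,\infty,0)$ becomes $\phi(k+e_i+e_j)\phi(k)=\phi(k+e_i)\phi(k+e_j)$. Hence $\phi=\prod\phi_i(k_i)$. Since $\phi(k+\eta)/\phi(k)$ is constant and $\eta_i=\pm1$ on $J$, each $\phi_i$ is exponential. ∎

### 3.2 Hypergeometric τ functions

Let both summands have the form above. By (3.1), the rational functions

$$[k']=\theta'(k')/\psi'_{k'}(x),\qquad [k'']=\theta''(k'')\,\psi''_{k''}(x) \tag{3.3}$$

satisfy the relations of $V'$ and $V''$. These realizations are injective, because the bases of Lemma 2.1(c) for the pair $(\infty,0)$ become consecutive powers of $x$ times a common factor.

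The operator $X$ is multiplication by $x$ on $V'$ and by $x^{-1}$ on $V''$. By (3.2), the operators $Y$ are

$$Y'f=\frac{f(qx)}{a_{0'}\psi'_{\eta'}(x)},\qquad Y''g=qa_{0''}\psi''_{\eta''}(x)\,g(qx).$$

Thus $W$ is the span of the functions $\psi''_{k''}/\psi'_{k'}$, and

$$\Phi f=\lambda x^\kappa\frac{\prod_{i=1}^\mu(1-\alpha_ix)}{\prod_{i=1}^\nu(1-\beta_ix)}f(qx),\qquad \lambda=\frac{qa_{0''}}{a_{0'}},\quad\kappa=\eta_{0''}-\eta_{0'}.$$

The $\alpha$'s are the numbers $a_i^{\eta_i}$ with $i\in J''$, $\eta_i=1$ or with $i\in J'$, $\eta_i=-1$. The $\beta$'s are the numbers $a_i^{\eta_i}$ for the other $i\in J'\cup J''$.

A form $H\in\mathcal H$ is now a $\Phi$-invariant functional $\mathcal L$ on $W$. Its moments $G_j=\mathcal L(x^j)$ satisfy the linear recurrence

$$\mathcal L\Big(x^j\prod_{i=1}^\nu(1-\beta_ix/q)\Big)=\lambda q^j\,\mathcal L\Big(x^{j+\kappa}\prod_{i=1}^\mu(1-\alpha_ix)\Big). \tag{3.4}$$

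Elements of $W$ may have simple poles at $q^r/\alpha_i$ and $q^{1-r}/\beta_i$ for $r\ge1$, and no other poles in $\mathbb C^*$. Hence $W=\sum_{r\in\mathbb Z}\Phi^rR$, and the moments determine $\mathcal L$.

The middle vertical section of $\Delta$ is, up to an isometry, the convex hull of $[0,\nu]$ and $[\kappa,\kappa+\mu]$. The trapezoid rule therefore gives

$$M=\max(\nu,\kappa+\mu)-\min(0,\kappa).$$

This is also the order of (3.4). By Lemma 2.5, every solution of the recurrence comes from exactly one $\mathcal L$.

**Theorem 3.2.** *Up to a gauge, every hypergeometric $\tau$ function for this decomposition is given on level $n\ge0$ by*

$$\tau(k)=\theta'(k')\,\theta''(k'')\,\det\left(\mathcal L\Big(x^{\,n-1-r+s}\,\frac{\psi''_{k''}}{\psi'_{k'}}\Big)\right)_{r,s=0}^{n-1}, \tag{3.5}$$

*where $\mathcal L$ corresponds to a solution of* (3.4). *Conversely,* (3.5) *always satisfies* (i) *and* (ii), *and generically* (iii).

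*Proof.* Apply Theorem 2.7 and Lemma 3.1, and use the pairs $(\infty,0)$ in (2.11). The rows are $\theta'P'^{-r}x^{n-1-r}/\psi'$ and the columns are $\theta''P''^{\,n-1-s}x^s\psi''$. The denominator cancels all powers of $P',P''$ and all but one factor $\theta'\theta''$.

Each value (3.5) is rational in the parameters and $M$ initial moments. By Lemma 2.6 it is not identically zero. This gives (iii). ∎

Suppose that $\kappa\ge0$ and $\kappa+\mu\le\nu$, so that $M=\nu$. Put

$$w(x)=\frac{\prod_i(\beta_ix;q)_\infty}{\prod_i(\alpha_ix;q)_\infty},\qquad \mathcal L_h(f)=\sum_{r\in\mathbb Z}(\lambda\beta_h^{-\kappa})^rq^{\kappa\binom r2}(fw)(q^r/\beta_h)\qquad(1\le h\le\nu). \tag{3.6}$$

The terms vanish for $r\ll0$. The sum converges if $\kappa>0$. If $\kappa=0$, the Laurent expansion of $fw$ at $0$ continues it from small $\lambda$ to all $\lambda\notin q^{\mathbb Z}$. The identity $(w\,\Phi f)(x)=\lambda x^\kappa(fw)(qx)$ shows that $\mathcal L_h$ is $\Phi$-invariant.

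The $\mathcal L_h$ are independent, so they form a basis of $\mathcal H$. Indeed, a relation would give $\sum c_xx^j=0$ for all large $j$, over distinct points accumulating only at $0$. For large $j_0$, the meromorphic function $\sum c_xx^{j_0}/(z-x)$ would then vanish near infinity, forcing every $c_x=0$.

Multiplication of $w$ by $\psi''_{k''}/\psi'_{k'}$ replaces each $a_i$, $i\in J'\cup J''$, by $a_iq^{k_i}$ and inserts a power of $x$. So all entries of (3.5) are contiguous basic hypergeometric series.

**Corollary 3.3.** *For the square of type $D_5^{(1)}$, every hypergeometric $\tau$ function is equivalent under* (O1)–(O3) *to* (3.5) *with $\kappa=0$, $\mu=\nu=2$ and $\mathcal L=C_1\mathcal L_1+C_2\mathcal L_2$. Here*

$$\mathcal L_1(x^j)=\lambda\Big(\frac q{\beta_1}\Big)^jw\Big(\frac q{\beta_1}\Big)\,{}_2\varphi_1\!\left(\begin{matrix}q\alpha_1/\beta_1,\ q\alpha_2/\beta_1\\ q\beta_2/\beta_1\end{matrix};q,\lambda q^j\right),$$

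*and $\mathcal L_2$ is obtained by exchanging $\beta_1$ and $\beta_2$.*

*Proof.* The square is a sum of two unit squares, of a unit segment and a $1\times2$ rectangle, or of two segments of length two. After a rotation, Theorem 3.2 covers the first two cases.

A horizontal segment of length two has no regular $\tau$ function. Indeed, $\eta=0$ would force $B\equiv1$ on $L_0$. But for $\xi_i=\xi_j=1$, (2.1) makes $B(k+e_i-e_j)/B(k)$ a constant multiple of $q^{k_j-k_i}$. ∎

The determinants of [12] also occur in Theorem 3.2. Take $(\kappa,\mu,\nu)=(1,1,2)$ and, in the notation of the proof of [12, Lemma 2.6],

$$\alpha_1=q^{1/2},\qquad\beta_1=q^{1/2}\alpha,\qquad\beta_2=q^{-1/2}\beta,\qquad\lambda=-q^{1/2}\alpha\beta t.$$

Then (3.4) is the three-term equation given there for $G(q^jt,\alpha,\beta)$. Formula (3.5) gives the Toeplitz determinants of [12, Theorem 2.7], with prefactors written in a different normalization. The choice $(\kappa,\mu,\nu)=(1,1,0)$ gives the $q$-Airy recurrence of type $(A_1+A_1')^{(1)}$.

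## 4 Hypergeometric τ functions of $\widetilde W(E_6^{(1)})$-type

### 4.1 τ functions

The triangle of side three decomposes only into triangles of sides one and two. By (O5) we may take the smaller one as $\Delta'$. Thus $I'=\{1,2,3\}$, $I''=\{4,\dots,9\}$, and

$$\xi=-e_1+e_3-e_4-e_5+e_8+e_9,\qquad \eta=e_1-e_2+e_4+e_5-e_6-e_7.$$

By (O4) we may write the nine parameters as

$$(-a_1,-a_2,a_3,-a_4,-a_5,a_6,a_7,a_8,1),\qquad a_1a_2a_3=a_4a_5a_6a_7a_8=1.$$

We borrow $\theta,\psi,P_i,B_i,Y',Y''$ and the functions (3.3) from Section 3, with

$$J'=\{1,2\},\quad\infty'=3,\qquad J''=\{4,5,6,7\},\quad\infty''=8.$$

On both sides we set $\eta_0=\eta_\infty=0$, $a_0=1$ and $k_0=0$. Define $B_9(r)=q^{-\binom r2}$ and

$$A_1(r)=(1-a_3)\frac{(-1)^rP_1(r)}{B_1(r-1)},\qquad A_2(r)=(-1)^rP_2(r),\qquad A_3(r)=(-1)^r(qa_3;q)_r,$$

$$A_i(r)=\frac{(-1)^rP_i(r)}{B_i(r-1)}\ \ (i=4,5),\qquad A_6=P_6,\quad A_7=P_7,\quad A_8(r)=(qa_8;q)_r,\quad A_9=1.$$

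These satisfy (2.1) with the nine parameters above. We also use the $q$-derivatives

$$D'=x^{-1}(1-Y'),\qquad D''=x^{-1}(1-qY''^{-1}).$$

**Lemma 4.1.** *The function $\tau'=\theta'$ is a regular $\tau$ function of $\Delta'$-type, unique up to an exponential. For $k\in L_1(I')$,*

$$D'[k+\xi']=A'(k)[k]. \tag{4.1}$$

*Proof.* The definitions give $(1-a_3)/B_1(r-1)=b_{1,r}^{r-1}/(qa_3;q)_{-r}$. For $n=|k|$ they also give

$$\frac{\theta'(k+\xi')}{\theta'(k)}=P_1(k_1)P_2(k_2)\,b_{1,k_1}^{k_1-n-1}\,\frac{(qa_3;q)_{k_3-n}}{(qa_3;q)_{-k_1}}.$$

For $n=0$ this is $A'(k)$. Together with (3.2) it proves (2.3), and (2.2) is empty. Uniqueness holds because $\xi',\eta'$ generate $L_0(I')$.

For $n=1$ we have

$$D'\frac1{\psi'_{k-e_1}}=\frac{b_{2,k_2}-b_{1,k_1}}{\psi'_k}=-\frac{b_{1,k_1}(1-a_3q^{k_3})}{\psi'_k}.$$

Multiplying the two displays gives (4.1). ∎

Define $\tau''=\theta''$ on $k_9=0$, and extend it by $\tau''(k+\xi'')=A''(k)\tau''(k)$. For $l\in L_{-2}(I'')$ with $l_9=0$, put

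$$m=l+e_9-\xi''=l+e_4+e_5-e_8,$$

$$c_i=b_{i,l_i+1},\qquad\ell_i=1-c_ix,\qquad u_i=\theta''(l+e_i)\qquad(4\le i\le8),$$

$$\ell_9=x^{-1}(\ell_4\ell_5-\ell_6\ell_7),\qquad u_9=A''(m)\theta''(m).$$

**Lemma 4.2.** *For all $i<j$ in $I''$,*

$$\tau''(l+e_i+e_j)=u_iu_j\{\ell_i,\ell_j\}/\theta''(l). \tag{4.2}$$

*The function $\tau''$ is a regular $\tau$ function of $\Delta''$-type. Any other one with the same multipliers, up to constant factors, differs from it by an exponential.*

*Proof.* For $j\le8$, (4.2) is (3.1). Put $\partial_i(k)=\theta''(k+e_i)/\theta''(k)$. For $j=9$ we must show that

$$\frac{A_i(m_i+1)}{A_i(m_i)}\cdot\frac{\partial_i(m)}{\partial_i(l)}=\{\ell_i,\ell_9\}=(c_i-c_4)(c_i-c_5)-(c_i-c_6)(c_i-c_7).$$

The two factors on the left are as follows.

| $i$ | $A_i(m_i+1)/A_i(m_i)$ | $\partial_i(m)/\partial_i(l)$ |
|---|---|---|
| $4,5$ | $-qc_i\dfrac{B_i(l_i)}{B_i(l_i+1)}$ | $\dfrac{B_i(l_i+1)}{qc_iB_i(l_i)}(c_i-c_6)(c_i-c_7)$ |
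| $6,7$ | $c_i$ | $(c_i-c_4)(c_i-c_5)/c_i$ |
| $8$ | $1-a_8q^{l_8}=1-\dfrac{c_6c_7}{c_4c_5}$ | $c_4c_5$ |

The first row uses $m=l+e_6+e_7-e_8+\eta''$ and (3.2). The last row uses $|l|=-2$. This proves (4.2).

Hence (2.2) holds at base points with $l_9=0$, and everywhere by translation along $\xi''$. The $\eta''$-relation holds on $k_9=0$ by (3.2) and propagates by (2.1).

For uniqueness, use (2.8) with $d=2$ and any $k\in L_2(I'')$. The multipliers fix the spectra of $\Lambda_0$ and $\Lambda_1$, and the polynomial $\det(\Lambda_0+y\Lambda_1)$. The six forms $\lambda_i$ are pairwise independent, so the pair $(\Lambda_0,\Lambda_1)$ is irreducible. An irreducible pair of $2\times2$ matrices is determined up to conjugation by these invariants. Thus the cross ratios of the six lines $V(k-e_i)$ are fixed.

By Lemma 2.1(c), the quotient $\phi$ of two regular solutions therefore satisfies $\phi_{gi}\phi_{hj}=\phi_{gj}\phi_{hi}$ for all distinct indices. So $\phi(k+e_i)/\phi(k+e_j)$ depends only on $k_i,k_j$. Being multiplicative in triples of indices, it has the form $f_i(k_i)/f_j(k_j)$.

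Since $\phi(k+\xi'')/\phi(k)$ is constant, $f_i(r+\xi_i)/f_i(r)$ is independent of $i$ and $r$. It equals $1$ because $\xi_6=0$. Likewise $f_i(r+\eta_i)=f_i(r)$, because $\eta_8=0$. So every $f_i$ is constant. ∎

### 4.2 Hypergeometric τ functions

For $k$ with $k_9=0$, put

$$(\tilde\alpha_1,\tilde\alpha_2,\tilde\alpha_3)=(q^{-k_2}/a_2,\ q^{k_4}a_4,\ q^{k_5}a_5),\qquad (\tilde\beta_1,\tilde\beta_2,\tilde\beta_3)=(q^{k_1}a_1,\ q^{-k_6}/a_6,\ q^{-k_7}/a_7).$$

For $j\ge0$ and $\{h,h',h''\}=\{1,2,3\}$, put

$$G_j^{(h)}(k)=\Big(\frac q{\tilde\beta_h}\Big)^{j+1}\prod_{i=1}^3\frac{(q\tilde\beta_i/\tilde\beta_h;q)_\infty}{(q\tilde\alpha_i/\tilde\beta_h;q)_\infty}\;{}_3\varphi_2\!\left(\begin{matrix}q\tilde\alpha_1/\tilde\beta_h,\ q\tilde\alpha_2/\tilde\beta_h,\ q\tilde\alpha_3/\tilde\beta_h\\ q\tilde\beta_{h'}/\tilde\beta_h,\ q\tilde\beta_{h''}/\tilde\beta_h\end{matrix};q,q^{j+1}\right).$$

**Theorem 4.3.** *Up to* (O1)–(O5), *every hypergeometric $\tau$ function of type $E_6^{(1)}$ is given, for $k_9=0$ and $n=k_1+k_2+k_3\ge0$, by*

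$$\tau(k)=\theta'(k')\,\theta''(k'')\,\det\left(\sum_{h=1}^3C_h\,G^{(h)}_{n-1-r+s}(k)\right)_{r,s=0}^{n-1},\qquad C_1+C_2+C_3=0. \tag{4.3}$$

*It vanishes for $n<0$ and extends to all $k_9$ by $\tau(k+\xi)=A(k)\tau(k)$. Conversely, these functions always satisfy* (i) *and* (ii), *and generically* (iii).

*Proof.* Here $\kappa=0$ and $\lambda=q$. The sums (3.6) converge and are $\Phi$-invariant on the functions in $W$ that are regular at $0$. Put $\mathcal L=\sum C_h\beta_h^{-1}\mathcal L_h$.

If $F\in W$ has at most a simple pole at $0$, telescoping gives $\mathcal L_h((1-\Phi)F)=-\beta_h\operatorname{Res}_0F$. Since $\sum C_h=0$, we get $\mathcal L((1-\Phi)F)=0$. Taking $F=qx^{-1}f\,Y''^{-1}g$, with $f,g$ regular at $0$, yields

$$\mathcal L\big((D'f)\,g\big)=\mathcal L\big(f\,(D''g)\big). \tag{4.4}$$

Define the first layer by $H(k)=\mathcal L([k'][k''])$ on $k_9=0$, and extend it by $H(k+\xi)=A(k)H(k)$. The $\eta$-relation holds on $k_9=0$ by $\Phi$-invariance and propagates by (2.1).

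We have $D''\psi''_m=\psi''_l\ell_9$. So (4.1) and (4.4) give

$$H(k',l+e_9)=A''(m)\,\mathcal L\big((D'[k'])\,[m]\big)=u_9\,\mathcal L\big([k']\,\psi''_l\,\ell_9\big).$$

Thus $H(k',l+e_i)=u_i\,\mathcal L([k']\psi''_l\ell_i)$ for all $i\in I''$. By (4.2), the relations of $V''$ at $l$ reduce to the identity

$$\{\ell_i,\ell_j\}\ell_h-\{\ell_h,\ell_j\}\ell_i+\{\ell_h,\ell_i\}\ell_j=0.$$

The relations of $V'$ hold on $k_9=0$ by (3.3). Translation along $\xi$ gives all the other relations. Hence $H\in\mathcal H$.

The form $H$ determines $\mathcal L\big((a_4x;q)_r\big)$ for all $r\ge0$, and hence $\mathcal L$ on polynomials. By the independence argument after (3.6), it determines the $C_h$. We have therefore found a two-dimensional subspace of $\mathcal H$. Since $M=\frac92-\frac12-2=2$, it is all of $\mathcal H$.

Now apply Theorem 2.7 together with Lemmas 4.1 and 4.2. With the pairs $(1,2)$ and $(4,5)$, formula (2.11) involves only points with $k_9=0$. By Lemma 2.1(c), applied in the width-one spaces, it equals (3.5). Finally, summing (3.6) gives

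$$\beta_h^{-1}\mathcal L_h\big(x^j\psi''_{k''}/\psi'_{k'}\big)=G_j^{(h)}(k),$$

which proves (4.3). Each value (4.3) is meromorphic in the parameters and the $C_h$. By Lemma 2.6 it is not identically zero, which gives the assertion on (iii). ∎
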